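\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Holographic dark energy with time varying $n^2$ parameter: phantom crossing and the future of flat and non-flat universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. We study holographic dark energy with the future event horizon as cut-off and a general parameter $n(a)$, in flat, open and closed FRW universes. We find the necessary and sufficient condition on $n$ for a passage from $w<-1$ to $w>-1$, the direction favoured by DESI. In a flat universe this passage is impossible wherever $n$ is convex in the scale factor. The same holds in an open universe if $\Omega_m\ge1/6$ and in a closed one if $\Omega_k\le3\Omega_m/2$, and both constants are optimal. When $d\ln n/d\ln a$ is bounded below, the cut-off is the true event horizon for all solutions or for none, according as $\int^\infty d\ln a/n$ diverges or converges. We classify the futures of the usual CPL form of $n$, and give an explicit family of functions $n(a)$ whose solutions cross $w=-1$ exactly once, from below, and have no future singularity.

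\medskip
\noindent PACS 98.80.-k, 95.36.+x

\section{Introduction}

Type Ia supernovae show that the cosmic expansion is speeding up \cite{SN}. The DESI measurements, combined with other data, suggest that the dark energy behind this acceleration evolves. They favour an equation of state (EoS) parameter with $w<-1$ (phantom) in the past and $w>-1$ (quintessence) today \cite{DESI}. Holographic dark energy (HDE) is a dynamical model motivated by quantum gravity \cite{CKN,Li}. Its density is
\begin{equation}\label{de}
\rho_d=\frac{3n^2}{8\pi GL^2},
\end{equation}
where the infrared cut-off $L$ is given by the future event horizon, both in flat \cite{Li} and in non-flat \cite{HL} universes.

With constant $n$ the flat model can only cross from quintessence to phantom, but $n$ need not be constant \cite{RP}. Zhang et al.\ \cite{Zhang} obtained the flat equations for a general $n(z)$, fitted four parametrizations, and showed that a prescribed expansion history can be reproduced by reconstructing $n(z)$ from it. Malekjani et al.\ \cite{Mal} computed $w$ and its derivative in the flat case. Majeed, Jamil and Siddiqui \cite{MJS} derived the evolution equation with curvature and expanded $w$ at small redshift. They also displayed a passage into the phantom regime for two choices of $n(z)$ of the Chevallier--Polarski--Linder (CPL) form \cite{CPL}.

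Two questions remain. Which functions $n$ allow a crossing from below? And when is the length $L$, computed from a differential equation, really the event horizon? The boundary condition behind the second question was isolated by Kim, Lee and Lee \cite{KLL}. Both questions were recently studied for models in which $n^2$ is a function of $L$. Yerokhin \cite{Yer} proved that in a flat universe with $d\ln n^2/d\ln L<2$ there is at most one crossing, directed into the phantom regime. He also wrote the horizon condition as an integral along the solution. Suresh Kumar et al.\ \cite{Kumar} extended that condition to any curvature and turned it into a test for wide classes of entropies. As noted in \cite{Yer}, a dependence on the scale factor need not reduce to a dependence on $L$, so these results do not cover the model of \cite{Zhang,Mal,MJS}.

Here we answer both questions for this model by criteria that can be checked without solving the field equations. In section \ref{model} we settle the horizon condition and find the late-time solution. In section \ref{eos} we obtain the crossing criterion, which is our main result. In section \ref{results} we treat two explicit forms of $n$, and in section \ref{concl} we conclude.

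\section{HDE with variable $n^2$ parameter and the event horizon}\label{model}

We take $n(a)$ positive and twice continuously differentiable, and set $a=1$ today. A prime denotes $d/dx$ with $x=\ln a$, and a subscript $a$ denotes $d/da$. Dark energy is separately conserved. The remaining density $\rho_m$ consists of dust and, possibly, radiation. We write
\begin{equation}
\cH=aH,\qquad \Delta=\frac{n'}{n},\qquad M=\frac{8\pi G}{3}a^2\rho_m=\frac{m_1}{a}+\frac{m_2}{a^2},
\end{equation}
with $m_1>0$ and $m_2\ge0$. The symbol $\simeq$ means that the ratio of the two sides tends to one.

\subsection{Flat FRW geometry}

For the metric $ds^2=-dt^2+a^2(dr^2+r^2d\Omega^2)$ the cut-off is $L=a\chi$, where
\begin{equation}\label{eh}
\chi=\int_t^{t_f}\frac{d\tilde t}{a(\tilde t)}
\end{equation}
and $t_f\le\infty$ is the end of the evolution. So that the formulas can be reused with curvature, we put $S=\chi$ and $f=M$. The Friedmann equation and the derivative of Eq.~(\ref{eh}) give
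\begin{equation}\label{local}
\cH^2=f+\frac{n^2}{S^2},\qquad \chi'=-\frac1{\cH}.
\end{equation}
For given $n$ and $M$ the solutions are labelled by the present value $\chi_0>0$. A solution obeys Eq.~(\ref{eh}) exactly when $\chi\to0$ at its end \cite{KLL,Yer}. We then call it \emph{admissible}.

We introduce
\begin{equation}
u=\int_\chi^{\chi_0}\frac{d\tilde\chi}{S(\tilde\chi)},\qquad
\tau=\int_0^x\frac{d\tilde x}{n}.
\end{equation}
Admissibility means $u\to\infty$, which in the flat case is the criterion of \cite{Yer}. Unlike $u$, the variable $\tau$ is known in advance. From Eq.~(\ref{local}),
\begin{equation}\label{utau}
u'=\frac1{\sqrt{n^2+fS^2}},\qquad \frac{d\tau}{du}=\sqrt{1+\frac{fS^2}{n^2}}.
\end{equation}
Since $u'\le1/n$, the function $\chi$ cannot vanish at finite $x$, and every solution extends to $a=\infty$. The rest of the argument uses only Eq.~(\ref{utau}) and three facts, valid for $x\ge0$:
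\begin{equation}\label{facts}
|f|\le K^2,\qquad \int S\,du\le\chi_0,\qquad Se^{u}\to{\rm const}>0\ \ {\rm as}\ \chi\to0,
\end{equation}
where $K$ is a constant.

Assume that $\Delta\ge-D$ for $x\ge0$, with some $D>0$. This includes every slowly varying $n$. Then $(1/n)'=-\Delta/n\le D\tau'$, so
\begin{equation}\label{h}
\frac1n\le h\equiv h_0+D\tau,\qquad h_0=\frac1{n(a=1)}.
\end{equation}

Suppose first that $\tau(\infty)<\infty$. By Eq.~(\ref{h}), $n$ is bounded away from zero. If $\chi\to0$, then $d\tau/du\to1$ and $u\to\infty$, which forces $\tau\to\infty$. This is a contradiction, so no solution is admissible.

Suppose next that $\tau(\infty)=\infty$. Eqs.~(\ref{utau}) and (\ref{h}) give $dh/du\le D+DKSh$. By Gr\"onwall's inequality and Eq.~(\ref{facts}),
\begin{equation}\label{gron}
h\le(h_0+Du)\,e^{DK\chi_0}.
\end{equation}
As $h\to\infty$, also $u\to\infty$, so every solution is admissible.

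In this second case Eq.~(\ref{gron}) also gives $1/n=O(u)$ and $S/n=O(ue^{-u})$. Hence $|d\tau/du-1|\le K^2S^2/n^2$ is integrable in $u$, and $\tau-u$ has a finite limit. Since $\Omega_d=(1+fS^2/n^2)^{-1}$, there is a constant $c>0$ such that
\begin{equation}\label{asym}
\Omega_d\to1,\qquad L\simeq c\,a\,e^{-\tau},\qquad H\simeq\frac{n\,e^{\tau}}{c\,a}.
\end{equation}
The errors in $1-\Omega_d$ and $S^2$ are $O(u^2e^{-2u})$, and they still vanish after division by $n$. Therefore $1/(HL)=1/n+o(1)$, and differentiation of Eq.~(\ref{de}) gives
\begin{equation}\label{wasym}
w=-\frac13-\frac{2(1+n')}{3n}+o(1).
\end{equation}
The remaining lifetime $\int dx/H$ is finite exactly when $\int_0^\infty ae^{-\tau}d\tau$ is finite. By Fubini's theorem the latter equals $1+\int_1^\infty e^{-\tau}da$.

\subsection{Non-flat FRW geometry}

We now replace $dr^2$ by $dr^2/(1-kr^2)$ with $k=\pm1$, measuring lengths in units of the present curvature radius. The cut-off is $L=aS$ \cite{HL}, where
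\begin{equation}
(S,C)=\begin{cases}(\sin\chi,\cos\chi),&k=1,\\ (\chi,1),&k=0,\\ (\sinh\chi,\cosh\chi),&k=-1.\end{cases}
\end{equation}
Eqs.~(\ref{local}) and (\ref{utau}) hold with $f=M-k$. The density parameters are
\begin{equation}
\Omega_m=\frac{M}{\cH^2},\qquad\Omega_d=\frac{n^2}{\cH^2S^2},\qquad\Omega_k=\frac{k}{\cH^2},
\end{equation}
and $\Omega_m+\Omega_d=1+\Omega_k$. For $k=1$ we work throughout on the branch $C>0$, as in \cite{MJS,Kumar}. This means $\chi<\pi/2$, a condition preserved towards the future.

The three facts (\ref{facts}) remain true, and $C=1+O(S^2)$. For $k=-1$ we still have $u'\le1/n$. For $k=1$ we must exclude a halt of the expansion. Differentiating Eq.~(\ref{local}) gives
\begin{equation}
S^2(\cH^2)'=S^2M'+2nn'+\frac{2n^2C}{S\cH}.
\end{equation}
On a bounded range $0\le x\le X$ we have $S\le1$ and $C\ge\cos\chi_0$. The right side is then at least $-K_1+K_2/\cH$, with positive constants $K_1,K_2$. Thus $\cH$ increases whenever $\cH<K_2/K_1$, and it cannot approach zero. Nor can $\chi$ vanish in this range, because $u'\le2/n$ once $S<\frac12\min n$. So every solution again reaches $a=\infty$, and the argument of the previous subsection applies unchanged. We have proved the following.

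\begin{theorem}\label{T1}
Let $k=0,\pm1$, and let $n'/n$ be bounded below for $a\ge1$. Every solution expands to $a=\infty$. If $\int^\infty d\ln a/n<\infty$, none is admissible. If $\int^\infty d\ln a/n=\infty$, all are admissible and obey Eqs.~(\ref{asym}) and (\ref{wasym}). In the latter case $a$ diverges in a finite time (a big rip) if and only if
\begin{equation}\label{rip}
\int_1^\infty e^{-\tau(a)}\,da<\infty.
\end{equation}
\end{theorem}

Neither test depends on the curvature, the amount of matter or the initial value. For constant $n$, Eq.~(\ref{rip}) is the familiar condition $n<1$.

For variable $n$ the limiting value need not decide the future. If $n=1-\gamma/\ln a$ at late times, then $\tau=x+\gamma\ln x+{\rm const}+o(1)$ and $H\propto x^\gamma$ asymptotically. We obtain a big rip for $\gamma>1$, a little rip \cite{FLS} for $0<\gamma\le1$, and de Sitter space for $\gamma=0$. In all three cases $n\to1$ and $w\to-1$.

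\section{Equation of State Parameter and the Phantom Line}\label{eos}

We define
\begin{equation}\label{defs}
g=n-an_a,\qquad \sigma=C\sqrt{\Omega_d}=\sqrt{\Omega_d-n^2\Omega_k},\qquad Q=g-\sigma .
\end{equation}
The function $g$ is the intercept at $a=0$ of the tangent to the graph of $n(a)$, and $g'=-a^2n_{aa}$. Since $L'/L=1-\sigma/n$, Eq.~(\ref{de}) gives, at every redshift,
\begin{equation}\label{w}
(\ln\rho_d)'=-\frac{2Q}{n},\qquad 1+w=\frac{2Q}{3n}.
\end{equation}
The phantom regime is therefore $Q<0$. We also put
\begin{equation}
\nu=M-\tfrac12M',\qquad \mu=\frac{\nu}{\cH^2},\qquad \tfrac32\Omega_m\le\mu\le2\Omega_m,
\end{equation}
where $\mu=\frac32\Omega_m$ for dust. The Friedmann equation yields $H'/H=\Omega_k-\mu-\Omega_dQ/n$, and hence
\begin{equation}\label{Om}
\frac{\Omega_d'}{2\Omega_d}=\mu-\Omega_k-(1-\Omega_d)\frac Qn .
\end{equation}
For dust this is the evolution equation of \cite{MJS}.

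\subsection{Flat FRW geometry}

Here $\sigma=\sqrt{\Omega_d}$, and Eq.~(\ref{Om}) gives
\begin{equation}\label{Qflat}
Q'=-a^2n_{aa}-\mu\sigma+\frac{\sigma(1-\sigma^2)}{n}\,Q .
\end{equation}
At a point where $w=-1$ we have $\sigma=g$, so that
\begin{equation}\label{crossflat}
w'=-\frac{2}{3n}\left(a^2n_{aa}+\mu g\right).
\end{equation}
Since $\mu g>0$ there, a convex $n(a)$ can only produce a crossing into the phantom regime. A crossing from below requires
\begin{equation}
a^2n_{aa}\le-\tfrac32\,\Omega_m\sqrt{1-\Omega_m}.
\end{equation}
The right side is $-0.53$ when $\Omega_m=1/2$, so a small concavity is not enough.

At the crossing $\Omega_d=g^2$, so $0<g<1$ and $\rho_d$ equals the known function $\rho_*=\rho_mg^2/(1-g^2)$. Eq.~(\ref{crossflat}) can be written as
\begin{equation}
w'=\frac{g(1-g^2)}{3n}\,(\ln\rho_*)'.
\end{equation}
Thus a crossing from below is possible exactly when $\rho_*$ has a positive derivative somewhere in the range $0<g<1$. The degenerate case $w'=0$ is covered by the proof in the next subsection.

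\subsection{Non-flat FRW geometry}

The formulas of this subsection also hold for $k=0$. Using $\sqrt{\Omega_d}\,C'=n\Omega_k$ and Eq.~(\ref{Om}), we get
\begin{equation}\label{sig}
\sigma'=\sigma\left[\mu-\Omega_k-(1-\Omega_d)\frac Qn\right]+n\Omega_k .
\end{equation}
Substituting $\sigma=g-Q$ and $n-g=n'$ gives the exact equation
\begin{equation}\label{Q}
Q'=AQ-B,
\end{equation}
where
\begin{equation}\label{AB}
A=\mu-\Omega_k+\frac{\sigma(1-\Omega_d)}{n},\qquad B=a^2n_{aa}+\mu g+\Omega_kn' .
\end{equation}

In \cite{MJS} the low-redshift coefficient is defined as $w_1=\frac16(\ln\rho_d)''=-\frac12w'$, evaluated today. For dust, Eqs.~(\ref{w}) and (\ref{sig}) give
\begin{equation}\label{w1}
w_1=\frac{\Omega_k}{3}+\frac{\sigma}{6n}\left[1+\Omega_k-\Omega_d+\frac{2\sigma}{n}(1-\Omega_d)\right]-\frac{\sigma\Omega_d}{3n}\Delta+\frac{\Delta'}{3}.
\end{equation}
The first two terms agree with \cite{MJS}. The last two correct the term proportional to $\Delta$ given there, and for $k=0$ they agree with \cite{Mal}. The term $\Delta'/3$, absent from \cite{MJS}, can reverse the direction of a crossing.

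The coefficient $B$ depends on the solution through $\cH$. We remove this dependence with the identity
\begin{equation}\label{W}
1-\sigma^2=\frac{W}{\cH^2},\qquad W(a)=M-k(1-n^2),
\end{equation}
which follows from the Friedmann equation. Let $I$ be an open interval of scale factors on which $W\ne0$. This holds always for $k=0$, and otherwise at least while $|(1-n^2)\Omega_k|<\Omega_m$. If $w=-1$ at some $a\in I$, then $\sigma=g$, and
\begin{equation}\label{state}
\cH^2=\frac{W}{1-g^2},\qquad\Omega_d=g^2+\frac{kn^2(1-g^2)}{W}.
\end{equation}
Hence $a$ belongs to the open set
\begin{equation}
\cC=\left\{a\in I:\ g>0,\quad (1-g^2)W>0,\quad g^2+\frac{kn^2(1-g^2)}{W}>0\right\}.
\end{equation}

Conversely, let $a\in\cC$. Define $\cH$ and $\Omega_d$ by Eq.~(\ref{state}), and put $S^2=n^2/(\Omega_d\cH^2)$. Then $1-kS^2=g^2/\Omega_d>0$, so $S$ determines a unique $\chi$ with $C>0$. Moreover $M-k+n^2/S^2=W+g^2\cH^2=\cH^2$, so the Friedmann equation holds, and $\sigma=g$. Exactly one solution therefore has $w=-1$ at this $a$.

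We now define a function of $a$ alone,
\begin{equation}\label{calB}
\cB(a)=a^2n_{aa}+\frac{(1-g^2)(\nu g+kn')}{M-k(1-n^2)} .
\end{equation}
Eq.~(\ref{W}) gives $B-\cB=Q(g+\sigma)(\nu g+kn')/W$. Along any solution, Eq.~(\ref{Q}) thus becomes $Q'=\tilde AQ-\cB$ with a continuous $\tilde A$, or
\begin{equation}\label{intf}
\left(Qe^{-\int\tilde A\,dx}\right)'=-\cB\,e^{-\int\tilde A\,dx}.
\end{equation}

Suppose that $Q(x_1)\neq0$ and that $Q$ has a first zero $x_c>x_1$ in $I$. This zero lies in $\cC$, and so does a small interval to its left. Integrating Eq.~(\ref{intf}) over that interval shows that $\cB$ has the sign of $Q(x_1)$ at some point of $\cC$ between $x_1$ and $x_c$. In particular, leaving the phantom regime requires $\cB<0$ somewhere in $\cC$. Further, $r$ successive changes of sign of $Q$ give $r$ ordered points of $\cC$ at which $\cB$ alternates in sign. Finally, if $\cB(a)<0$ at some $a\in\cC$, the solution constructed above has $Q'>0$ at its zero. This proves our main result.

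\begin{theorem}\label{T2}
Let $k=0,\pm1$, and let $W\ne0$ on $I$.
\begin{enumerate}
\item[(i)] In $I$, a solution can have $w=-1$ only at points of $\cC$. At each such point exactly one solution does so, and it has $w'=-2\cB/(3n)$.
\item[(ii)] Some solution passes from $w<-1$ to $w>-1$ in $I$ if and only if $\cB<0$ somewhere in $\cC$.
\item[(iii)] If $\cB$ changes sign at most $m$ times along $\cC$, then on any solution $1+w$ changes sign at most $m+1$ times in $I$.
\end{enumerate}
\end{theorem}

We next ask how much curvature can overturn the flat convexity rule. No condition on $W$ is needed here. At a crossing, $w'=-2B/(3n)$ with
\begin{equation}\label{Bc}
B=a^2n_{aa}+(\mu-\Omega_k)\sigma+n\Omega_k .
\end{equation}
Let $n_{aa}\ge0$. For $k=1$ we get $B>0$ whenever $\Omega_k\le\frac32\Omega_m$. For $k=-1$, put $\kappa=-\Omega_k$. Then $\sigma>n\sqrt\kappa$ by Eq.~(\ref{defs}), and
\begin{equation}
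B>n\sqrt\kappa\left(\mu+\kappa-\sqrt\kappa\right)\ge n\sqrt\kappa\left(\tfrac32\Omega_m-\tfrac14\right).
\end{equation}
So $B>0$ whenever $\Omega_m\ge1/6$.

To see that neither constant can be improved, take dust and prescribe the density parameters and the value $n_0$ of $n$ at $a=1$. These fix $\sigma_0$. Near $a=1$ let $n=\sigma_0+(n_0-\sigma_0)a$, so that $n_{aa}=0$ and $w=-1$ at $a=1$.
\begin{itemize}
\item If $\Omega_k=-1/4$ and $\Omega_m<1/6$, then $B/n_0\to\frac34(\Omega_m-\frac16)<0$ as $n_0\to\infty$.
\item If $\Omega_k>\frac32\Omega_m$, then $B\to(\frac32\Omega_m-\Omega_k)\sqrt{\Omega_d}<0$ as $n_0\to0$.
\end{itemize}
In both cases the crossing is from below for suitable $n_0$. If $n$ is continued so that it is constant at late times, these solutions are admissible by Theorem \ref{T1}. A differentiable function with negative derivative at all its zeros has at most one zero, so we obtain the following.

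\begin{theorem}\label{T3}
Consider an epoch in which $n(a)$ is convex. If $k=-1$, assume that $\Omega_m\ge1/6$ in this epoch, and if $k=1$, that $\Omega_k\le\frac32\Omega_m$. Then $w=-1$ at most once in the epoch, and the crossing is from quintessence to phantom. The constants $1/6$ and $3/2$ are optimal.
\end{theorem}

\section{Analytical Results}\label{results}

\subsection{The CPL parametrization}

The form used in \cite{Zhang,Mal,MJS} is
\begin{equation}\label{cpl}
n=n_0+n_1\frac{z}{1+z}=\beta-n_1a,\qquad n_0>0,\quad\beta\equiv n_0+n_1>0 .
\end{equation}
It has $n_{aa}=0$ and $g=\beta$. By Theorem \ref{T3}, no choice of $n_0$ and $n_1$ gives a crossing from below, unless the curvature violates the conditions stated there.

We now follow Eq.~(\ref{cpl}) into the future. If $n_1<0$, then $\Delta>0$ and $\tau(\infty)<\infty$, so no solution is admissible.

If $n_1>0$, then $n$ vanishes at $a_*=\beta/n_1$. For $k=1$ we assume $M(a_*)>1$, which means that $\Omega_k<\Omega_m$ up to $a_*$. Then $f>0$ on $[1,a_*]$ for every $k$, and every solution exists on $[1,a_*)$. On this interval $\Omega_d<1$, $\mu>\Omega_k$ and $n_1a<\beta$. Therefore $A>0$ and $B=\mu\beta-\Omega_kn_1a>0$. Also
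\begin{equation}\label{taucpl}
\tau=-\frac1\beta\ln(a_*-a)+{\rm const}+o(1)\qquad(a\to a_*).
\end{equation}
There are two cases.

First, suppose that $Q\le0$ somewhere in $[1,a_*)$. By Eq.~(\ref{Q}), $Q$ decreases strictly from then on, so eventually $Q\le-\delta<0$. Since $d\ln\rho_d/d\tau=-2Q$, the density grows at least like $e^{2\delta\tau}$. Hence $S^2\propto n^2/(a^2\rho_d)\to0$, and the solution is admissible. Eq.~(\ref{W}) gives $Q=\beta-1+O(e^{-2\delta\tau})$, which requires $\beta<1$. Integrating, and using Eq.~(\ref{taucpl}) and $dt=dx/H$, we find asymptotically
\begin{equation}\label{freeze}
\rho_d\propto(a_*-a)^{-2(1-\beta)/\beta},\qquad H\propto(t_f-t)^{-(1-\beta)},\qquad w\to-\infty ,
\end{equation}
with $t_f$ finite. This is a type III singularity, or big freeze \cite{NOT}.

Second, suppose that $Q>0$ on all of $[1,a_*)$. Then $\rho_d$ decreases, and $\cH$ has a finite positive limit $\cH_*$. If $\chi$ has a positive limit, Eq.~(\ref{local}) is regular at $a_*$ and the solution continues through it. Beyond $a_*$, Theorem \ref{T1} applies to $|n|=n_1a-\beta$ and shows that the solution is not admissible.

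It remains to consider $Q>0$ with $\chi\to0$ at $x_*=\ln a_*$. Then $\chi\simeq(x_*-x)/\cH_*$ and $n\simeq\beta(x_*-x)$, so Eq.~(\ref{local}) gives $(1-\beta^2)\cH_*^2=f(a_*)$. This requires $\beta<1$ and fixes $\cH_*$. Two such solutions $\chi_1<\chi_2$ would have $\chi_1/\chi_2\to1$, and hence $\int_{\chi_1}^{\chi_2}d\chi/S\to0$. But this integral is positive and increasing, since its derivative is $u_1'-u_2'>0$ by Eq.~(\ref{utau}). So there is at most one such solution.

\begin{theorem}\label{T4}
Let $n$ be given by Eq.~(\ref{cpl}) with $n_1\ne0$. If $k=1$ and $n_1>0$, assume $M(a_*)>1$.
\begin{enumerate}
\item[(i)] If $n_1<0$ or $n_0+n_1\ge1$, no solution is admissible.
\item[(ii)] Let $n_1>0$ and $n_0+n_1<1$. Apart from at most one solution, which reaches $a_*$ with finite $H$, a solution is admissible if and only if it is phantom somewhere in $[1,a_*)$. It then ends at $a_*=1+n_0/n_1$ in the big freeze (\ref{freeze}).
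\end{enumerate}
\end{theorem}

Both examples of \cite{MJS} have $n_1=0.1$ and $\Omega_d^0=0.7$, and both end in this way. In the non-flat one, $n_0=0.5$, $|\Omega_k^0|=0.015$ and $\Omega_m^0=0.285$. Thus $M(a_*)=19/6>1$ and $\sigma_0>0.83>\beta$, and the universe ends at $a_*=6$.

In the flat example $n_0=0.75$, so $0<Q<0.014$ today. While $Q\ge0$ and $a\le1.1$, we have $0.836<\sigma\le0.85$, and Eq.~(\ref{Qflat}) gives
\[
Q'=-\sigma(1-\sigma^2)\left(\tfrac32-Q/n\right)<-0.34 .
\]
The crossing therefore occurs before $x=0.042$, and the universe ends at $a_*=8.5$.

\subsection{A parametrization that crosses from below}

Theorem \ref{T3} says that $n$ must be concave at such a crossing, and Theorem \ref{T1} that it must not grow too fast afterwards. We therefore consider
\begin{equation}\label{log}
n=\frac{Na^p}{a^p+b^p},\qquad b>0,\quad p\ge2,\quad N\ge2\sqrt2 .
\end{equation}
Here $\Delta=p(1-n/N)$ decreases from $p$ to $0$, and $\Delta'=-\Delta(p-\Delta)$.

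For $k\le0$ the bound $|\chi'|\le M^{-1/2}$ shows that every solution extends back to $a=0$, with a finite limit of $\chi$. For $k=1$ we assume
\begin{equation}\label{small}
\Omega_k^0<\Omega_m^0,\qquad \chi_0+2\arcsin\sqrt{\Omega_k^0/\Omega_m^0}<\frac\pi2 .
\end{equation}
For $a\le1$ we then have $\cH^2>\Omega_m^0/(\Omega_k^0a)-1>0$. Integrating $\chi'=-1/\cH$ shows that $\chi$ stays below the left side of the second inequality in (\ref{small}). So the solution extends to $a=0$ with $C>0$ throughout.

In all cases $\sigma/n=C/(\cH S)\to0$ as $a\to0$, and Eq.~(\ref{w}) gives $w\to-(1+2p)/3<-1$. At late times $\tau=x/N+O(1)$. By Theorem \ref{T1} the solution is admissible, lasts for an infinite time, and has $w\to-\frac13-\frac2{3N}>-1$. There is therefore at least one crossing.

At any crossing put $y=\sigma/n=1-\Delta$, so that $0<y<1$. From $\Delta<1$ we get $n>N(1-1/p)\ge\sqrt2$. By Eq.~(\ref{defs}), $\Omega_d=n^2(y^2+\Omega_k)$, so $y^2+\Omega_k>0$ and
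\[
\Omega_m=1+\Omega_k-n^2(y^2+\Omega_k).
\]
Using $n^2>1$ and $n^2>2$ in turn, we obtain
\begin{equation}\label{two}
\Omega_m<1-y^2,\qquad 0<\Omega_m<1-\Omega_k-2y^2 .
\end{equation}
Also $a^2n_{aa}/n=\Delta'+\Delta^2-\Delta=-(1-y)(p-1+2y)$. With $\mu\le2\Omega_m$, Eqs.~(\ref{Bc}) and (\ref{two}) give
\begin{align}
\frac Bn&=-(1-y)(p-1+2y-\Omega_k)+\mu y\nonumber\\
&\le-(1-y)\left(p-1-\Omega_k-2y^2\right)<0 .
\end{align}
Thus $w'>0$ at every crossing, and there is only one.

\begin{theorem}\label{T5}
Let $n$ be given by Eq.~(\ref{log}), and assume (\ref{small}) if $k=1$. Then every solution is admissible and expands for an infinite time. It crosses $w=-1$ exactly once, from phantom to quintessence, with $w\to-(1+2p)/3$ as $a\to0$ and $w\to-\frac13-\frac2{3N}$ as $a\to\infty$.
\end{theorem}

As an illustration, take a flat dust universe with $\Omega_d^0=0.7$, $p=2$, $N=3$ and $b=1/2$. Today $n=2.4$, $\Delta=0.4$ and $\Delta'=-0.64$. Eqs.~(\ref{w}) and (\ref{w1}) give $w=-0.83$ and $dw/dz=2w_1=-0.43$, so the crossing lies in the past. For comparison, DESI with the cosmic microwave background and Pantheon+ gives $w_0=-0.838\pm0.055$ and $w_a=-0.62^{+0.22}_{-0.19}$ for the form $w=w_0+w_a(1-a)$ \cite{DESI}. This compares local values only and is not a fit.

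\section{Conclusions}\label{concl}

We have analysed HDE with a general parameter $n(a)$ at all redshifts and for all three signs of the curvature. The direction of a phantom crossing at a given scale factor is fixed by the explicit function $\cB$ of Eq.~(\ref{calB}), independently of the solution. This gives a necessary and sufficient condition for a crossing from below and a bound on the number of crossings. A convex $n(a)$ never gives such a crossing in a flat universe, and we have found the exact thresholds at which curvature can change this. For $n'/n$ bounded below, two integrals of $n$ decide whether the cut-off is the event horizon and whether the universe ends in a big rip.

The CPL form of $n$ cannot give the crossing favoured by DESI at realistic curvature. When it is continued into the future, its admissible solutions end in a big freeze, with at most one exception. A parametrization intended only for the past can avoid this end by a different continuation, but the restriction on the direction of crossing is local and remains. The family (\ref{log}) has the favoured direction and a regular future. All these results concern the background evolution, and we have not studied perturbations or fitted the model to data.

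\end{document}
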